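\documentclass[11pt]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\bfD}{\mathbf{D}}
\newcommand{\bfk}{\mathbf{k}}
\newcommand{\bfp}{\mathbf{p}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\He}{H^2_{\mathrm{e}}}

\title{A short construction of fully localised solitary waves for the full-dispersion Kadomtsev--Petviashvili equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The full-dispersion KP-I equation models gravity-capillary water waves with strong surface tension. Ehrnstr\"om and Groves have shown that it has fully localised solitary waves close to each nondegenerate symmetric lump solution of the KP-I equation. We give a proof which consists of an elementary estimate for a Fourier multiplier and the classical implicit-function theorem in $H^2(\R^2)$. It requires no reduction and no anisotropic function spaces, and it improves the error in the KP approximation from $o(\varepsilon^2)$ to $O(\varepsilon^4)$. In a separate section we prove the nondegeneracy of all the symmetric lumps, which was previously assumed for all but the first two.
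\end{abstract}

\section{Introduction}

\subsection{The KP and FDKP equations}

The full-dispersion Kadomtsev--Petviashvili (FDKP) equation of \citet{Lannes} is
\[
u_t+m(\bfD)u_x+2uu_x=0,\qquad
m(\bfk)=\big(1+\beta|\bfk|^2\big)^{\frac12}\left(\frac{\tanh|\bfk|}{|\bfk|}\right)^{\frac12}\left(1+\frac{2k_2^2}{k_1^2}\right)^{\frac12},
\]
where $\bfD=-\ii(\partial_x,\partial_y)$ and $\bfk=(k_1,k_2)$. We fix a Bond number $\beta>\frac13$ (the FDKP-I case) and write $b=\frac12(\beta-\frac13)$. A fully localised solitary wave of speed $c$ is a nonzero solution of
\begin{equation}\label{FDKP}
-cu+m(\bfD)u+u^2=0
\end{equation}
which tends to zero in every direction. For $c$ just below unity this equation is formally approximated by the steady KP-I equation
\begin{equation}\label{KP}
\partial_x^2(-b\,\partial_x^2\zeta+\zeta+\zeta^2)+\partial_y^2\zeta=0.
\end{equation}

Let us call a function \emph{symmetric} if it is even in $x$ and even in $y$. Equation \eqref{KP} has the symmetric `lump' solutions
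\begin{equation}\label{lumps}
\zeta_k^\star=-6b\,\partial_x^2\log\tau_k^\star,\qquad
\tau_k^\star=(x^2+y^2)^{\frac12k(k+1)}+\text{terms of lower degree},\qquad k\in\mathbb N,
\end{equation}
where $\tau_k^\star$ is a positive symmetric polynomial. (They are usually displayed after a dilation of $(x,y)$ which makes $b=1$.) The first, with $\tau_1^\star=x^2+y^2+3b$, is due to \citet{Manakov}, and the others to \citet{PS} and \citet{GPS}. The degree and leading part in \eqref{lumps} are, up to a constant factor, the only ones possible (\citealp{LWYa}; see also \citealp[\S2]{LWYb}). We use no other information about the lumps, so that $\zeta_k^\star$ may be any solution of this form. Observe that $\zeta_k^\star$ and all its derivatives are $O((1+x^2+y^2)^{-1})$; in particular $\zeta_k^\star$ lies in $H^\infty(\R^2)=\bigcap_sH^s(\R^2)$.

The lumps are nondegenerate in the following sense.

\begin{lemma}\label{nondeg}
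Let $k\in\mathbb N$. A symmetric function $w\in H^\infty(\R^2)$ which satisfies
\begin{equation}\label{linKP}
\partial_x^2(-b\,\partial_x^2w+w+2\zeta_k^\star w)+\partial_y^2w=0
\end{equation}
vanishes identically.
\end{lemma}

This result was proved by means of B\"acklund transformations for $k=1$ by \citet{LW} and for $k=2$ by \citet{LWYb}, who also sketched an argument for $k\geq3$. Accepting it for all $k$, \citet{EG26} obtained the next theorem with the remainder $o(\varepsilon^2)$; they had earlier constructed a solitary wave variationally \citep{EG18}.

\begin{theorem}\label{main}
Let $k\in\mathbb N$. For all sufficiently small $\varepsilon>0$ equation \eqref{FDKP} with $c=1-\varepsilon^2$ has a symmetric solution $u_k^\star\in H^\infty(\R^2)$ such that
\begin{equation}\label{approx}
u_k^\star(x,y)=\varepsilon^2\zeta_k^\star(\varepsilon x,\varepsilon^2y)+O(\varepsilon^4)
\end{equation}
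uniformly over $(x,y)\in\R^2$. In particular, $u_k^\star$ is a smooth fully localised solitary wave.
\end{theorem}

The short Sections \ref{spaces} and \ref{solution} deduce Theorem \ref{main} from Lemma \ref{nondeg}, and thus replace the entire argument of \citet{EG26}. Section \ref{lumpsection} has no counterpart in that paper: it proves Lemma \ref{nondeg}, so that nothing is left assumed when $k\geq3$. A reader who grants the lemma may omit it.

\subsection{The method}

With $c=1-\varepsilon^2$ and $u(x,y)=\varepsilon^2\zeta(\varepsilon x,\varepsilon^2y)$, equation \eqref{FDKP} becomes
\begin{equation}\label{scaled}
\zeta+r_\varepsilon(\bfD)\zeta^2=0,\qquad
r_\varepsilon(\bfk)=\frac{\varepsilon^2}{m(\varepsilon k_1,\varepsilon^2k_2)-1+\varepsilon^2},
\end{equation}
while for $\zeta\in H^\infty(\R^2)$ the Fourier transform shows that \eqref{KP} is equivalent to
\begin{equation}\label{limit}
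\zeta+r_0(\bfD)\zeta^2=0,\qquad
r_0(\bfk)=\left(1+bk_1^2+\frac{k_2^2}{k_1^2}\right)^{-1}.
\end{equation}
\citet{EG26} compare these symbols only in a truncated cone in frequency space. They remove the other frequencies by a Lyapunov--Schmidt reduction in anisotropic spaces with $\varepsilon$-dependent norms, estimate the resulting remainders and cut-offs, and apply a low-regularity implicit-function theorem.

Our starting point is that $r_\varepsilon-r_0=O(\varepsilon^2)$ uniformly over \emph{all} frequencies. The operator $r_\varepsilon(\bfD)$ therefore converges in norm on the algebra $H^2(\R^2)$; the discontinuity of the symbols at the origin is irrelevant there. Taking the operator itself as the parameter, we can solve \eqref{scaled} by the classical implicit-function theorem. This strategy goes back to the work of \citet{FP} on lattices and was applied to the Whitham equation by \citet{SW}, whose multiplier estimate is the one-dimensional analogue of Proposition \ref{symbol} below.

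The proof of Lemma \ref{nondeg} uses the Lax pair for \eqref{KP} \citep{Zakharov,DTT} and the rational wave function of \citet{Krichever}, whose construction we reproduce. We show that $w(\cdot,0)$ is orthogonal to a family of `squared eigenfunctions' which is complete among even functions, and finish with the logarithmic convexity argument of \citet{AN}. Squared eigenfunctions are a classical tool for linearised integrable equations (see \citealp{Sachs}). The orthogonality is a linear version of the step in which \citet{LWYa} let $y\to\infty$ to show that their jump matrices are trivial, and the role of evenness recalls the uniqueness theorem of \citet{Borg}. We have not found the completeness result (Lemma \ref{complete}), or a full proof of Lemma \ref{nondeg} for $k\geq3$, in the literature.

\section{Function spaces and multipliers}\label{spaces}

We work in the Sobolev spaces $H^s=H^s(\R^2)$, recalling that for $s>1$ they are algebras which are continuously embedded in the space of continuous functions vanishing at infinity. The closed subalgebra of real symmetric functions in $H^2$ is denoted by $\He$. A bounded real symbol $r$ which is even in $k_1$ and in $k_2$ defines an operator $r(\bfD)\in\mathcal L(\He)$ of norm at most $|r|_\infty$.

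\begin{proposition}\label{symbol}
The symbols $r_\varepsilon$, $0<\varepsilon\leq1$, are positive and satisfy $|r_\varepsilon-r_0|_\infty\lesssim\varepsilon^2$. Moreover, the operators $r_0(\bfD)\colon H^s\to H^{s+1}$ and $r_\varepsilon(\bfD)\colon H^s\to H^{s+\frac12}$ are bounded for each $s$ and each fixed $\varepsilon$.
\end{proposition}

\begin{proof}
In the variable $\bfp=(k_1,k_2/k_1)$ we have $m(\bfk)=1+n(\bfp)$, where
\[
1+n(\bfp)=g\Big(|p_1|\sqrt{1+p_2^2}\Big)\sqrt{1+2p_2^2},\qquad
g(\kappa)=\left(\frac{1+\beta\kappa^2}{\kappa\coth\kappa}\right)^{\frac12}.
\]
Comparing the Taylor coefficients of $\kappa\cosh\kappa$ and $(1+\frac13\kappa^2)\sinh\kappa$ shows that $\kappa\coth\kappa\leq1+\frac13\kappa^2$, so that $g(\kappa)>1$ for $\kappa>0$. Furthermore $g(\kappa)\gtrsim(1+\kappa)^{1/2}$, and $g(\kappa)=1+b\kappa^2+O(\kappa^4)$ as $\kappa\to0$. The continuous function $n$ is thus positive for $\bfp\neq0$, tends to infinity with $|\bfp|$ and satisfies
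\[
n(\bfp)=n_0(\bfp)+O(|\bfp|^4)\quad\text{as }\bfp\to0,\qquad n_0(\bfp)=bp_1^2+p_2^2.
\]
It follows that $1/n-1/n_0$ is bounded: near the origin it equals $(n_0-n)/(nn_0)=O(1)$, and elsewhere both terms are bounded. Since
\[
r_\varepsilon(\bfk)=\frac{\varepsilon^2}{\varepsilon^2+n(\varepsilon\bfp)},\qquad
r_0(\bfk)=\frac{\varepsilon^2}{\varepsilon^2+n_0(\varepsilon\bfp)},
\]
we find, evaluating $n$ and $n_0$ at $\varepsilon\bfp$, that
\[
|r_\varepsilon-r_0|=\frac{\varepsilon^2|n-n_0|}{(\varepsilon^2+n)(\varepsilon^2+n_0)}\leq\varepsilon^2\left|\frac1n-\frac1{n_0}\right|\lesssim\varepsilon^2.
\]
The mapping properties follow from the inequalities
\[
\frac1{r_0(\bfk)}\gtrsim1+|p_1|+|p_1p_2|\geq1+|\bfk|,\qquad
\frac1{r_\varepsilon(\bfk)}\geq m(\varepsilon k_1,\varepsilon^2k_2)\gtrsim(1+\varepsilon^2|\bfk|)^{\frac12}.\qedhere
\]
\end{proof}

\section{Solution of the scaled equation}\label{solution}

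\begin{lemma}\label{iso}
The operator $I+2r_0(\bfD)(\zeta_k^\star\,\cdot)$ is an isomorphism of $\He$.
\end{lemma}

\begin{proof}
Multiplication by $\zeta_k^\star$ is compact $H^2\to H^1$ by Rellich's theorem, because $\zeta_k^\star$ is a limit in $W^{1,\infty}$ of smooth compactly supported functions. Since $r_0(\bfD)$ maps $H^1$ to $H^2$, the operator is a compact perturbation of the identity, and it suffices to prove that it is injective. If $w=-2r_0(\bfD)(\zeta_k^\star w)$ with $w\in\He$, then $w\in H^s$ implies $w\in H^{s+1}$. Hence $w$ lies in $H^\infty$ and solves \eqref{linKP}, and $w=0$ by Lemma \ref{nondeg}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The mapping
\[
\mathcal G\colon\He\times\mathcal L(\He)\to\He,\qquad\mathcal G(\zeta,R)=\zeta+R\zeta^2,
\]
is a continuous polynomial and hence smooth. It vanishes at $(\zeta_k^\star,r_0(\bfD))$ by \eqref{limit}, and its derivative with respect to $\zeta$ at this point is invertible by Lemma \ref{iso}. The implicit-function theorem yields a smooth function $\mathcal Z$, defined near $r_0(\bfD)$, with $\mathcal G(\mathcal Z(R),R)=0$ and $\mathcal Z(r_0(\bfD))=\zeta_k^\star$. By Proposition \ref{symbol} the function $\zeta^\varepsilon=\mathcal Z(r_\varepsilon(\bfD))\in\He$ is defined for small $\varepsilon$, solves \eqref{scaled} and satisfies
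\[
|\zeta^\varepsilon-\zeta_k^\star|_\infty\lesssim|\zeta^\varepsilon-\zeta_k^\star|_{H^2}\lesssim|r_\varepsilon-r_0|_\infty\lesssim\varepsilon^2.
\]
If $\zeta^\varepsilon\in H^s$ with $s\geq2$, then $\zeta^\varepsilon=-r_\varepsilon(\bfD)(\zeta^\varepsilon)^2\in H^{s+\frac12}$, so that $\zeta^\varepsilon\in H^\infty$. Thus $u_k^\star(x,y)=\varepsilon^2\zeta^\varepsilon(\varepsilon x,\varepsilon^2y)$ is a symmetric solution of \eqref{FDKP} in $H^\infty$ which satisfies \eqref{approx}, and it is nonzero because $\zeta_k^\star$ is.
\end{proof}

\section{Nondegeneracy of the lumps}\label{lumpsection}

In this section we prove Lemma \ref{nondeg}. After a dilation of $(x,y)$ we may suppose that $b=\frac1{12}$. Write $\tau=\tau_k^\star$, $N=k(k+1)$ and $\eta=\frac12\ii y$ (so that $\partial_\eta=-2\ii\partial_y$), and set
\[
U=2(\log\tau)_{xx}=-4\zeta_k^\star,\qquad Q=2(\log\tau)_{x\eta}.
\]
The function $U$ is even and $Q$ is odd in each variable. Since $\tau$ is monic in $x$, their Laurent series at $x=\infty$ are $O(x^{-2})$, with coefficients which are polynomials in $y$. Integrating \eqref{KP} once from $x=\infty$, we obtain
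\begin{equation}\label{system}
U_\eta=Q_x,\qquad3Q_\eta+(U_{xx}+3U^2-12U)_x=0.
\end{equation}
The operators
\[
\HH=\partial_\eta-\partial_x^2-U,\qquad L=\partial_x^3-3\partial_x+\tfrac34(2U\partial_x+U_x+Q)
\]
therefore commute, because for arbitrary functions $U$, $Q$ one has
\begin{equation}\label{commutator}
[\HH,L]=\tfrac32(U_\eta-Q_x)\partial_x+\tfrac34(U_\eta-Q_x)_x+\tfrac14\big(3Q_\eta+(U_{xx}+3U^2-12U)_x\big).
\end{equation}

\subsection{The wave function}

\begin{lemma}\label{wave}
Let $\omega(z)=z^3-3z$. The equations $\HH\psi=0$, $L\psi=\omega(z)\psi$ have a solution
\begin{equation}\label{psi}
\psi(x,y,z)=\ee^{zx+z^2\eta}\mu(x,y,z),\qquad
\mu=1+\frac1\tau\sum_{j=1}^N\left(\frac{P_j^+}{(z-1)^j}+\frac{P_j^-}{(z+1)^j}\right),
\end{equation}
where $P_j^\pm$ is a polynomial in $(x,y)$ of degree at most $N-j$ in $x$. It satisfies
\begin{equation}\label{reflection}
\psi(-x,0,-z)=\psi(x,0,z).
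\end{equation}
\end{lemma}

\begin{proof}
We first restrict $y$ to a compact interval on which the complex roots $x_j$ of $\tau(\cdot,y)$ are analytic and have constant multiplicity; a dot denotes $\partial_\eta$. Near a root of multiplicity $\nu$ we have $U=-2\nu X^{-2}+U_0+U_1X+\cdots$, where $X=x-x_j$. The coefficients of $X^{-6}$ and $X^{-3}$ in the equation $3U_{\eta\eta}+(U_{xx}+3U^2-12U)_{xx}=0$ show that $\nu=1$ and $\ddot x_j=-2U_1$.

Call a function
\[
\varphi=\ee^{zx+z^2\eta}\bigg(v_0+\sum_{j=1}^N\frac{v_j(y)}{x-x_j}\bigg),\qquad v_0\in\mathbb C,
\]
\emph{admissible} if at each root its expansion $\alpha_{-1}X^{-1}+\alpha_0+\alpha_1X+\cdots$ satisfies $\dot x_j\alpha_{-1}+2\alpha_0=0$, that is, if
\[
(z+\tfrac12\dot x_j)v_j+\sum_{i\neq j}\frac{v_i}{x_j-x_i}=-v_0,\qquad j=1,\ldots,N.
\]
For large $|z|$ there is exactly one admissible function for each $v_0$. Let $\psi=\ee^{zx+z^2\eta}\mu$ be the one with $v_0=1$; then $\mu$ is rational in $z$ and tends to $1$ as $z\to\infty$. At each root $\HH\psi=\tilde\alpha_{-1}X^{-1}+\tilde\alpha_0+\cdots$, where
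\[
\tilde\alpha_{-1}=\dot\alpha_{-1}+2\alpha_1-U_0\alpha_{-1},\qquad
\tilde\alpha_0=\dot\alpha_0-\dot x_j\alpha_1-U_0\alpha_0-U_1\alpha_{-1},
\]
and the equation $\ddot x_j=-2U_1$ gives $\dot x_j\tilde\alpha_{-1}+2\tilde\alpha_0=(\partial_\eta-U_0)(\dot x_j\alpha_{-1}+2\alpha_0)=0$. Thus $\HH\psi$ is admissible with $v_0=0$, whence $\HH\psi=0$.

Next write $(L-\omega(z))\psi=\ee^{zx+z^2\eta}\chi$, so that
\begin{equation}\label{chi}
\chi=3(z^2-1)\mu_x+3z\mu_{xx}+\mu_{xxx}+\tfrac32U(\mu_x+z\mu)+\tfrac34(U_x+Q)\mu.
\end{equation}
Since $\HH$ and $L$ commute, $2z\chi_x=\chi_\eta-\chi_{xx}-U\chi$. If $\chi$ were nonzero, the leading coefficient of its Laurent series at $z=\infty$ would therefore be independent of $x$. But every coefficient vanishes at $x=\infty$, so $\chi=0$.

Now insert the expansion $\mu=\sum_{j\geq0}\mu_jx^{-j}$, $\mu_0=1$, into \eqref{chi}. The coefficient of $x^{-j-1}$ expresses $3j(z^2-1)\mu_j$ as a combination of $\mu_0,\ldots,\mu_{j-1}$ whose coefficients are polynomials in $(y,z)$. Hence $(z^2-1)^j\mu_j$ is a polynomial in $(y,z)$. The function $\tau\mu$ is a polynomial in $x$, and its coefficient of $x^{N-j}$ is thus a polynomial in $(y,z)$ divided by $(z^2-1)^j$. Partial fractions in $z$ yield \eqref{psi}, and the two equations for $\psi$, being rational identities for $\mu$, hold for all $y$ and all $z\neq\pm1$.

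Finally, on the line $y=0$ the operator $L$ anticommutes with the reflection $x\mapsto-x$. Both sides of \eqref{reflection} therefore solve $L\psi=\omega(z)\psi$, and they coincide because the recursion determines each $\mu_j$.
\end{proof}

\subsection{Squared eigenfunctions}

Throughout this subsection we set $y=0$, suppress this variable and write $\psi'$, $\mu'$ for derivatives with respect to the first argument. For $\lambda\neq\pm2$ the equation $\omega(z)=\lambda$ has three distinct roots $z_1,z_2,z_3\neq\pm1$, and we define
\[
\Psi_i=\big(\psi(0,z_i),\psi'(0,z_i),\psi''(0,z_i)\big)^{\mathsf T}\in\mathbb C^3.
\]
When $\lambda$ is close to $-2$ we label the roots so that $z_1$, $z_2$ are close to $1$ and $z_3$ is close to $-2$; note that $|\omega'(z_1)|$ and $|\omega'(z_2)|$ are then comparable to $|z_1-z_2|$.

\begin{proposition}\label{basis}
The vectors $\Psi_1,\Psi_2,\Psi_3$ are linearly independent. Near $\lambda=-2$ one has
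\begin{equation}\label{wedge}
\Psi_1\times\Psi_2=O(|z_1-z_2|),
\end{equation}
and the function $\Theta(x)=\sum_{i=1}^2\psi(x,z_i)\Psi_i/\omega'(z_i)$ and its $x$-derivative are holomorphic in $\lambda$.
\end{proposition}

\begin{proof}
On $y=0$ we have $L=\partial_x^3+V\partial_x+\frac12V'$ with $V=\frac32U-3$, so that
\[
(\varphi_1''\varphi_2-\varphi_1'\varphi_2'+\varphi_1\varphi_2''+V\varphi_1\varphi_2)'=\varphi_2L\varphi_1+\varphi_1L\varphi_2.
\]
For $\varphi_1=\psi(x,z_i)$ and $\varphi_2=\psi(-x,z_j)$ the right-hand side vanishes. The expression in parentheses is then constant, and it is also $\ee^{(z_i-z_j)x}$ times a rational function. It is therefore zero if $i\neq j$, and equal to its limit $\omega'(z_i)$ at infinity if $i=j$. Evaluating it at $x=0$, we find that
\[
\Psi_i^{\mathsf T}J\Psi_j=\omega'(z_i)\delta_{ij},\qquad
J=\begin{pmatrix}V(0)&0&1\\0&1&0\\1&0&0\end{pmatrix}.
\]
Hence the $\Psi_i$ are independent and
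\begin{equation}\label{resolution}
\sum_{i=1}^2\frac{\Psi_i\Psi_i^{\mathsf T}}{\omega'(z_i)}=J^{-1}-\frac{\Psi_3\Psi_3^{\mathsf T}}{\omega'(z_3)}.
\end{equation}
The right-hand side is holomorphic near $\lambda=-2$. The principal $2\times2$ minors of the left-hand side are the squares of the components of $\Psi_1\times\Psi_2$ divided by $\omega'(z_1)\omega'(z_2)$, which proves \eqref{wedge}. Furthermore
\begin{equation}\label{Phi}
\psi(x,z_i)=\Psi_i^{\mathsf T}\Phi(x,\lambda),
\end{equation}
where the components of $\Phi$ are the solutions of $L\varphi=\lambda\varphi$ whose Cauchy data at $x=0$ are the unit vectors. They are entire in $\lambda$, and applying \eqref{resolution} to $\Phi$ and $\Phi'$ proves the last assertion.
\end{proof}

Given $\ell\in\mathbb C$, choose $\sigma$ with $\sigma^2=4-\frac13\ell^2$ and set
\begin{equation}\label{pair}
z_1=\tfrac12(\sigma+\ell),\qquad z_2=\tfrac12(\sigma-\ell).
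\end{equation}
Then $\omega(z_1)=\omega(z_2)$, and every ordered pair of distinct roots of an equation $\omega(z)=\lambda$ arises in this way. We define the \emph{squared eigenfunction}
\begin{equation}\label{E}
E(x,\ell)=\frac{\psi'(x,z_1)\psi(-x,z_2)+\psi(x,z_1)\psi'(-x,z_2)}{z_1+z_2}.
\end{equation}
Changing the sign of $\sigma$ replaces $(z_1,z_2)$ by $(-z_2,-z_1)$, which leaves $E$ unchanged by \eqref{reflection}. Interchanging $z_1$ and $z_2$ shows that $E(-x,-\ell)=E(x,\ell)$.

\begin{proposition}\label{Eprop}
There is a finite expansion
\begin{equation}\label{Eexp}
E(x,\ell)=\ee^{\ell x}\bigg(1+\sum_{a\in\{0,\pm3\}}\sum_{j\geq1}\frac{h_{a,j}(x)}{(\ell-a)^j}\bigg),
\end{equation}
in which the $h_{a,j}$ are rational functions, bounded on $\R$, and $h_{0,j}(x)=O(|x|^{-j})$ as $|x|\to\infty$. The principal part of $E(x,\cdot)$ at $\ell=0$ is even.
\end{proposition}

\begin{proof}
By \eqref{psi} the function
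\[
\ee^{-\ell x}E-1=\mu(x,z_1)\mu(-x,z_2)-1+\sigma^{-1}\big(\mu'(x,z_1)\mu(-x,z_2)+\mu(x,z_1)\mu'(-x,z_2)\big)
\]
is a finite linear combination of bounded rational functions of $x$, with coefficients which are rational in $(\ell,\sigma)$ and vanish as $\ell\to\infty$. Averaging over the two signs of $\sigma$ makes these coefficients rational in $\ell$ and removes the simple pole at $\sigma=0$. The remaining poles occur where $z_1$ or $z_2$ is $\pm1$, that is, at $\ell=0,\pm3$, and \eqref{Eexp} follows.

For $\ell$ near $0$ take $\sigma$ near $2$, so that $z_1-1$ and $z_2-1$ are holomorphic with simple zeros at $\ell=0$. The bound on the degree of $P_j^+$ shows that for every $j\in\mathbb Z$ the coefficient of $\ell^{-j}$ in each of the factors $\mu$, $\mu'$, $\sigma^{-1}$ above is $O(|x|^{-j})$. This property passes to products and gives the estimate for $h_{0,j}$. Finally, \eqref{Phi} exhibits $E(x,\ell)$ as a bilinear form in $(\Psi_1,\Psi_2)$ whose coefficients are bounded and even in $\ell$. Hence $E(x,\ell)-E(x,-\ell)$ is linear in $\Psi_1\times\Psi_2$, and it is bounded near $\ell=0$ by \eqref{wedge}.
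\end{proof}

As an illustration, for $k=1$ one has $\tau(x,0)=x^2+\frac14$ and
\[
\psi=\ee^{zx}\bigg(1+\frac{1-2zx}{(z^2-1)\tau}\bigg),\qquad
E=\ee^{\ell x}\bigg(1+\frac{9(\ell^2-4)+6\ell(6-\ell^2)x}{\ell^2(\ell^2-9)\tau}\bigg).
\]

The integrals over $\R$ below are finite combinations of Fourier transforms of $L^2$ functions, with coefficients which are continuous for $\xi\neq0$. They are understood as limits of integrals over $(-R,R)$, in $L^2$ on compact subsets of $\{\xi\in\R\colon\xi\neq0\}$.

\begin{lemma}\label{complete}
If $f\in H^\infty(\R)$ is even and $\int_\R f(x)E(x,-\ii\xi)\dx=0$ for almost all $\xi\in\R$, then $f=0$.
\end{lemma}

\begin{proof}
Consider the half-line transform
\[
G(\ell)=\int_{-\infty}^0f(x)E(x,\ell)\dx,\qquad\operatorname{Re}\ell>0,\quad\ell\neq3.
\]
It suffices to show that $G=0$. Indeed, \eqref{Eexp} and Plancherel's theorem on the line $\operatorname{Re}\ell=T\geq4$ then give $|\ee^{Tx}f|_{L^2(-\infty,0)}\lesssim T^{-1}|\ee^{Tx}f|_{L^2(-\infty,0)}$. Taking $T$ large, we see that $f$ vanishes for $x<0$, and hence everywhere.

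\emph{Step 1: $G$ is rational and odd.} Let $d(\ell)$ be a common denominator in \eqref{Eexp}, and write $d(\ell)fE=\ee^{\ell x}\sum_j\ell^jf_j$ with $f_j\in H^\infty(\R)$. The hypothesis says that $\sum_j(-\partial_x)^jf_j=0$. Since $\ell^j-(-\partial_x)^j$ is divisible by $\ell+\partial_x$, it follows that
\begin{equation}\label{primitive}
f(x)E(x,\ell)=\partial_x\big(\ee^{\ell x}\Gamma(x,\ell)\big),
\end{equation}
where $d(\ell)\Gamma$ is a polynomial in $\ell$ with coefficients in $H^\infty(\R)$. Thus $G$ extends to the rational function $\Gamma(0,\cdot)$, which equals $-\int_0^\infty fE\dx$ for $\operatorname{Re}\ell<0$. It is odd because $f$ is even and $E(-x,-\ell)=E(x,\ell)$. It is $O(|\ell|^{-1})$ at infinity because this estimate holds along the positive real axis.

\emph{Step 2: $G(0)=0$.} For $j\geq1$ let $\gamma_j\in H^\infty(\R)$ be the coefficient of $\ell^{-j}$ in the Laurent series of $\Gamma$ at $\ell=0$, so that $\gamma_j=0$ for large $j$. Equation \eqref{primitive} gives $\gamma_j'=fh_{0,j}-\gamma_{j+1}$. Integrating from $+\infty$ and using the Cauchy--Schwarz inequality, we find by descending induction that $\gamma_j(x)=O(x^{\frac12-j})$ as $x\to+\infty$. The coefficient $\sum_{i\geq0}\gamma_{j+i}(x)x^i/i!$ of $\ell^{-j}$ in $\ee^{\ell x}\Gamma$ therefore tends to zero as $x\to+\infty$. For odd $j$ it is constant, by \eqref{primitive} and the last assertion of Proposition \ref{Eprop}, and so $\gamma_j(0)=0$. The odd function $G$ thus has no pole at the origin, and $G(0)=0$.

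\emph{Step 3: $G=0$.} The vector
\[
S(\lambda)=\sum_{i<j}(z_i+z_j)\,G(z_i-z_j)\,\frac{\Psi_i\times\Psi_j}{\omega'(z_i)\,\omega'(z_j)}
\]
is a symmetric rational function of the roots $z_1,z_2,z_3$ of $\omega(z)=\lambda$, and hence a rational function of $\lambda$. It is finite for $\lambda\neq\pm2$, since then $z_i-z_j\neq0,\pm3$. As $\lambda\to\infty$ all $|z_i|$ and $|z_i-z_j|$ are comparable to $|\lambda|^{1/3}$, so that $(z_i+z_j)G(z_i-z_j)=O(1)$, $\Psi_i\times\Psi_j=O(|\lambda|)$ and $S=O(|\lambda|^{-1/3})$.

Near $\lambda=-2$ the term with $(i,j)=(1,2)$ is bounded by Step 2 and \eqref{wedge}. In the other two terms $z_i-z_3$ is close to $3$, and by \eqref{E} their sum is
\[
\bigg(\int_{-\infty}^0f(x)\big(\Theta'(x)\psi(-x,z_3)+\Theta(x)\psi'(-x,z_3)\big)\dx\bigg)\times\frac{\Psi_3}{\omega'(z_3)}.
\]
The integrand is holomorphic in $\lambda$ by Proposition \ref{basis}. It is uniformly $O(\ee^{2x})$ on a small circle around $\lambda=-2$, and hence also inside it by the maximum principle. Thus $S$ is bounded near $\lambda=-2$. By \eqref{reflection}, replacing $\lambda$ by $-\lambda$ changes at most the signs of the components of $S$, which is therefore bounded near $\lambda=2$ as well.

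Liouville's theorem now shows that $S=0$. The three vectors $\Psi_i\times\Psi_j$, $i<j$, are linearly independent, so each of their coefficients vanishes and $G=0$.
\end{proof}

\subsection{The linearised equation}

\begin{proof}[Proof of Lemma \ref{nondeg}]
We may suppose that $w$ is real. Since $w=-2r_0(\bfD)(\zeta_k^\star w)$ and $(k_2/k_1)r_0$ is bounded, there is a function $q\in H^\infty(\R^2)$, odd in $y$, with $q_x=w_\eta$. The pair $(w,q)$ satisfies the linearisation of \eqref{system}, because $3q_\eta+(w_{xx}+6Uw-12w)_x$ lies in $L^2(\R^2)$ and is independent of $x$ by \eqref{linKP}. Linearising \eqref{commutator}, we find that
\[
[\HH,K]=[w,L],\qquad K=\tfrac34(2w\partial_x+w_x+q).
\]

Let $\xi\in\R\setminus\{0\}$, define $z_1,z_2$ by \eqref{pair} with $\ell=-\ii\xi$ and $\sigma=(4+\frac13\xi^2)^{1/2}$, and write
\[
\lambda=\omega(z_1)=\omega(z_2),\qquad\psi=\psi(x,y,z_1),\qquad\psi^*=\psi(-x,-y,z_2).
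\]
Applying the commutator identity to $\psi$ gives
\begin{equation}\label{variation}
\HH(K\psi)+(L-\lambda)(w\psi)=0.
\end{equation}
The reflection $(x,y)\mapsto(-x,-y)$ turns $\HH$ and $L-\lambda$ into their formal transposes, which therefore annihilate $\psi^*$. Multiplying \eqref{variation} by $\psi^*$, we conclude that $\partial_\eta(\psi^*K\psi)$ is the $x$-derivative of a linear combination of $w$, $q$ and their derivatives. By \eqref{psi} its coefficients are bounded in $x$, locally uniformly in $y$, so that it vanishes as $|x|\to\infty$. It follows that
\[
M(\xi)=\int_\R\psi^*K\psi\dx
\]
is independent of $y$.

On the other hand, the exponential factor in $\psi^*K\psi$ is $\ee^{-\ii\xi x+\frac12\xi\sigma y}$, and the functions $P_j^\pm/\tau$ and their $x$-derivatives are bounded uniformly in $x$ by polynomials in $|y|$. By Plancherel's theorem, $M$ is $\ee^{\frac12\xi\sigma y}$ times a function whose $L^2$ norm on each compact subset of $\{\xi\neq0\}$ grows at most polynomially in $y$. Letting $y\to-\infty$ for $\xi>0$ and $y\to+\infty$ for $\xi<0$ shows that $M=0$. On the line $y=0$ we have $q=0$ and
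\[
\psi^*K\psi=\tfrac34\big(\sigma wE+(w\psi\psi^*)_x\big),
\]
so that $w(\cdot,0)=0$ by Lemma \ref{complete}. Moreover $w_y(\cdot,0)=0$ by symmetry.

It remains to show that these Cauchy data determine $w$. Let $A=\sqrt b\,(1-\partial_x^2)$ and regard $W=(Aw,w_y)$ as a smooth function of $y$ with values in $L^2(\R)^2$, whose norm we denote by $|\cdot|$. Equation \eqref{linKP} takes the form
\[
W_y=BW+\rho,\qquad B=\begin{pmatrix}0&A\\A&0\end{pmatrix},\qquad|\rho|\leq C|W|,
\]
and $W(0)=0$. Suppose that $W(y_1)\neq0$ for some $y_1>0$, and let $y_0$ be the last zero of $W$ in $[0,y_1)$. On $(y_0,y_1]$ set $\Lambda=\langle BW,W\rangle/|W|^2$ and $F=BW-\Lambda W$. Since $B$ is self-adjoint and $F$ is orthogonal to $W$, we have
\[
\Lambda_y=\frac{2\langle F,F+\rho\rangle}{|W|^2}\geq-\tfrac12C^2,\qquad(\log|W|)_y\leq\Lambda+C.
\]
The first inequality shows that $\Lambda$ is bounded above on $(y_0,y_1]$, and the second then shows that $\log|W|$ is bounded below there, which contradicts $W(y_0)=0$. Hence $w=0$ for $y\geq0$, and by symmetry for all $y$.
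\end{proof}

\begin{thebibliography}{99}

\bibitem[Agmon and Nirenberg(1967)]{AN}
S. Agmon and L. Nirenberg, Lower bounds and uniqueness theorems for solutions of differential equations in a Hilbert space. \emph{Comm. Pure Appl. Math.} \textbf{20} (1967), 207--229.

\bibitem[Borg(1946)]{Borg}
G. Borg, Eine Umkehrung der Sturm--Liouvilleschen Eigenwertaufgabe. \emph{Acta Math.} \textbf{78} (1946), 1--96.

\bibitem[Deift et~al.(1982)]{DTT}
P. Deift, C. Tomei and E. Trubowitz, Inverse scattering and the Boussinesq equation. \emph{Comm. Pure Appl. Math.} \textbf{35} (1982), 567--628.

\bibitem[Ehrnstr\"om and Groves(2018)]{EG18}
M. Ehrnstr\"om and M. D. Groves, Small-amplitude fully localised solitary waves for the full-dispersion Kadomtsev--Petviashvili equation. \emph{Nonlinearity} \textbf{31} (2018), 5351--5384.

\bibitem[Ehrnstr\"om and Groves(2026)]{EG26}
M. Ehrnstr\"om and M. D. Groves, A plethora of fully localised solitary waves for the full-dispersion Kadomtsev--Petviashvili equation. \emph{J. Nonlinear Waves} (2026); arXiv:2512.15487.

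\bibitem[Friesecke and Pego(1999)]{FP}
G. Friesecke and R. L. Pego, Solitary waves on FPU lattices: I. Qualitative properties, renormalization and continuum limit. \emph{Nonlinearity} \textbf{12} (1999), 1601--1627.

\bibitem[Galkin et~al.(1995)]{GPS}
V. M. Galkin, D. E. Pelinovskii and Y. A. Stepanyants, The structure of the rational solutions to the Boussinesq equation. \emph{Physica D} \textbf{80} (1995), 246--255.

\bibitem[Krichever(1978)]{Krichever}
I. M. Krichever, Rational solutions of the Kadomtsev--Petviashvili equation and integrable systems of $N$ particles on a line. \emph{Funct. Anal. Appl.} \textbf{12} (1978), 59--61.

\bibitem[Lannes(2013)]{Lannes}
D. Lannes, \emph{The Water Waves Problem: Mathematical Analysis and Asymptotics}. Mathematical Surveys and Monographs 188, American Mathematical Society, 2013.

\bibitem[Liu and Wei(2019)]{LW}
Y. Liu and J. Wei, Nondegeneracy, Morse index and orbital stability of the KP-I lump solution. \emph{Arch. Ration. Mech. Anal.} \textbf{234} (2019), 1335--1389.

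\bibitem[Liu et~al.(2024a)]{LWYa}
Y. Liu, J. Wei and W. Yang, Uniqueness of lump solution to the KP-I equation. \emph{Proc. Lond. Math. Soc.} \textbf{129} (2024), e12619.

\bibitem[Liu et~al.(2024b)]{LWYb}
Y. Liu, J. Wei and W. Yang, Lump type solutions: B\"acklund transformation and spectral properties. \emph{Physica D} \textbf{470} (2024), 134394.

\bibitem[Manakov et~al.(1977)]{Manakov}
S. V. Manakov, V. E. Zakharov, L. A. Bordag, A. R. Its and V. B. Matveev, Two-dimensional solitons of the Kadomtsev--Petviashvili equation and their interaction. \emph{Phys. Lett. A} \textbf{63} (1977), 205--206.

\bibitem[Pelinovskii and Stepanyants(1993)]{PS}
D. E. Pelinovskii and Y. A. Stepanyants, New multisoliton solutions of the Kadomtsev--Petviashvili equation. \emph{JETP Lett.} \textbf{57} (1993), 24--28.

\bibitem[Sachs(1983)]{Sachs}
R. L. Sachs, Completeness of derivatives of squared Schr\"odinger eigenfunctions and explicit solutions of the linearized KdV equation. \emph{SIAM J. Math. Anal.} \textbf{14} (1983), 674--683.

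\bibitem[Stefanov and Wright(2020)]{SW}
A. Stefanov and J. D. Wright, Small amplitude traveling waves in the full-dispersion Whitham equation. \emph{J. Dyn. Diff. Eqns.} \textbf{32} (2020), 85--99.

\bibitem[Zakharov(1974)]{Zakharov}
V. E. Zakharov, On stochastization of one-dimensional chains of nonlinear oscillators. \emph{Sov. Phys. JETP} \textbf{38} (1974), 108--110.

\end{thebibliography}

\end{document}
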